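# Marton's transportation inequality for dependent variables: removal of the covering ratio and the sharp leading constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marton proved that a measure on ℝⁿ satisfies Talagrand's inequality if its conditional laws on a family of patches satisfy it and are (1−δ)-contractive. Her bound contains an unoptimized numerical constant and the ratio v/t of the largest to the smallest covering number. We remove this ratio, under a weaker contractivity condition and on arbitrary Polish spaces. As a consequence, Talagrand's inequality follows from its one-site version whenever the W₂-Dobrushin matrix has spectral radius below 1. We show that the best constant in Marton's theorem is 4/δ + O(log(2/δ)), asymptotically twice the Gaussian value. When the conditional laws satisfy a logarithmic Sobolev inequality, we find the best constant exactly.

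## 1. Setting and results

Let $(E_i,d_i)$, $1\le i\le n$, be complete separable metric spaces. Give $E=\prod E_i$ and its subproducts the metric $d^2=\sum d_i^2$. Write $W$ for the quadratic Wasserstein distance, $\mathcal P_2$ for the probability measures with finite second moment, and $D$ for relative entropy. We write $\mu\in T_2(C)$ if
$$W^2(\nu,\mu)\le 2C\,D(\nu\|\mu)\qquad\text{for all }\nu .$$

Fix a probability measure $q$ on $E$ and a finite family of *patches* $I\subset[n]$ covering $[n]$, with weights $\lambda_I>0$ that sum to 1. Put
$$m_i=\sum_{I\ni i}\lambda_I,\qquad t=\min_i m_i,\qquad v=\max_i m_i .$$
Let $Q_I(\cdot|x)$ be a version of the conditional law, under $q$, of the coordinates in $I$ given the others. It is defined for every $x$ and depends only on $x_{I^c}$. Throughout, $0<\delta<1$ and $\kappa=\sqrt{1-\delta}$. We consider three conditions, each required for all $x,y\in E$:

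$$Q_I(\cdot|x)\in T_2(1/\rho)\quad\text{for every patch }I; \tag{T}$$
$$\sum_I\lambda_I\,W^2\big(Q_I(\cdot|x),Q_I(\cdot|y)\big)\le\kappa^2\,t\,d^2(x,y); \tag{M}$$
$$\sum_I\lambda_I\,W^2\big(Q_I(\cdot|x),Q_I(\cdot|y)\big)\le\kappa^2\sum_i m_i\,d_i^2(x_i,y_i). \tag{C}$$

Condition (M) is Marton's contractivity condition, with the multiplicities normalized. It implies (C).

### Previous results

* Marton's main theorem [1, Theorem 1] states that on ℝⁿ, for continuous conditional densities, (T) and (M) imply $q\in T_2\big(C^2v/(t\delta\rho)\big)$ with a numerical constant $C$. An error affecting the prefactor was corrected in [2]. To my knowledge, this is still the best result that assumes only (T) and (M).
* For disjoint patches, Marton [3] proved a logarithmic Sobolev inequality (LSI), and hence $T_2$, with a constant that is sharp for Gaussians. This strengthens the Otto–Reznikoff criterion. It requires an LSI for the conditional laws and pointwise bounds on the mixed second derivatives of $\log q$.
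* For one-site patches, Gao and Wu (see [5, §11]) tensorized the transport–information inequality, which is stronger than $T_2$. They require the $\ell^2$ operator norm of the $W_2$-Dobrushin matrix to be below 1. The recent work [6] uses the same condition.
* Under a spectral radius condition on the $W_1$-Dobrushin matrix, Wu [4] proved a sharp Poincaré inequality.
* The entropy factorization theorems [7, 8] need $W_\infty$ bounds, or log-concavity and smoothness. None of these is assumed here.

### New results

Put $c_0=(11+5\sqrt5)/2<11.1$.

**Theorem 1.** *Conditions (T) and (C) imply $q\in T_2\big(c_0/(\delta\rho)\big)$.*

So the ratio $v/t$, which can be arbitrarily large, is not needed, even under the weaker hypothesis (C). The weights appear in the hypothesis but not in the conclusion. This gives the following corollary.

**Corollary 2.** *Suppose that $Q_i(\cdot|x)\in T_2(1/\rho_i)$ and*
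$$W\big(Q_i(\cdot|x),Q_i(\cdot|y)\big)\le\sum_j c_{ij}\,d_j(x_j,y_j)\qquad\text{for all }i,x,y,$$
*where the nonnegative matrix $(c_{ij})$ has spectral radius $r<1$. Then for every $p$,*
$$\inf_{Y\sim p,\;X\sim q}\ \sum_i\rho_i\,\mathbb E\,d_i^2(Y_i,X_i)\le\frac{2c_0}{1-r^2}\,D(p\|q).$$

In particular, Dobrushin's row-sum condition $\max_i\sum_jc_{ij}<1$ is enough. That condition does not control the operator norm. For example, the matrix whose nonzero entries are $c_{i1}=r$ and $c_{1i}=r/(n-1)$, $i\ge2$, has row sums $r$ and norm $r\sqrt{n-1}$.

Next, let $K(\delta)$ be the best constant in Marton's theorem. That is, $K(\delta)$ is the least number such that (T) and (M) imply $q\in T_2(K(\delta)/\rho)$ for all $n$, all spaces and all weighted patch families. Put
$$\beta=\frac{1+\kappa}{1-\kappa}=\frac4\delta-\frac{3+\kappa}{1+\kappa},\qquad
\Lambda=\frac{\beta^3}{\beta^2+2\beta-2(\beta+1)\log(\beta+1)} .$$
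Then $\Lambda=\beta+O(\log(\beta+1))$. All implied constants in this paper are absolute.

**Theorem 3.** *We have $\beta\le K(\delta)\le\beta+O(\log(\beta+1))$. Hence*
$$K(\delta)=\frac4\delta+O\Big(\log\frac2\delta\Big).$$
*If $v=t$, then (T) and (M) imply $q\in T_2(\Lambda/\rho)$. The lower bound $\beta$ holds already for smooth positive densities on ℝⁿ with $v=t$.*

Say that $\mu$ satisfies LSI($\rho$) if $D(f\mu\|\mu)\le\frac1{2\rho}\int|\nabla f|^2/f\,d\mu$ for all smooth probability densities $f$ with respect to $\mu$.

**Theorem 4.** *Let $q=e^{-\Phi}dx$ on ℝⁿ, with $\Phi\in C^1$. If every $Q_I(\cdot|x)$ satisfies LSI($\rho$) and (C) holds, then*
$$q\in T_2\Big(\frac1{\rho(1-\kappa)}\Big).$$
*This constant is optimal for every $\kappa$. In this setting, with LSI($\rho_i$) at site $i$, Corollary 2 holds with $2/(1-r)$ in place of $2c_0/(1-r^2)$.*

The hypotheses of [1, Theorem 2] imply (M) by [1, §6]. So Theorem 4 gives the optimal constant in that theorem, for arbitrary overlapping patches. Theorem 3 shows that this Gaussian constant fails under (T) alone, by a factor of at least $1+\kappa$.

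I do not determine $K(\delta)$ exactly for fixed $\delta$. Under (T) and (C), the results place the best constant between $(1+\kappa)^2/\delta$ and $c_0/\delta$. No LSI for $q$ is claimed.

**Methods.** Telescoping the entropy along a Gibbs sampler, and the contraction (2) below, come from [1]. Lemma 5(b) is Dobrushin's surgery on couplings, also used by Gao and Wu. The new device in §3 is to interlace these two operations at random. Section 4 uses Moreau–Yosida regularization [10], and its estimate (7) is in the spirit of the restricted LSI of [11]. Section 6 follows the variational viewpoint of [12].

## 2. Operations on couplings

Except in §5 and in the proof of Corollary 2, we rescale the metrics so that $\rho=1$, and we assume (T) and (C). We use standard facts about optimal transport from [9]: existence, stability and measurable selection of optimal couplings, the gluing lemma, and completeness of $(\mathcal P_2,W)$.

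Write $D(p)=D(p\|q)$. For $a\in\mathbb R^n$, let $|a|$ be the Euclidean norm and put
$$|a|_m^2=\sum_i m_ia_i^2=\sum_I\lambda_I\sum_{i\in I}a_i^2 .$$
Inequalities between vectors are coordinatewise. For a coupling $\pi$ of two measures in $\mathcal P_2$, define $\Delta(\pi)\in\mathbb R_+^n$ by $\Delta_i(\pi)^2=\int d_i^2\,d\pi$.

Let $(Y,X)\sim\pi$. Given $(Y,X)$, let $(V',V'')$ be an optimal coupling of $Q_I(\cdot|Y)$ and $Q_I(\cdot|X)$. Define $\alpha_I(\pi)\in\mathbb R^n_+$ by $\alpha_{I,i}(\pi)^2=\mathbb E\,d_i^2(V'_i,V''_i)$ for $i\in I$, and by zero off $I$. By (C),
$$\sum_I\lambda_I|\alpha_I(\pi)|^2\le\kappa^2|\Delta(\pi)|_m^2. \tag{1}$$
Under (M), the right side can be replaced by $\kappa^2t|\Delta(\pi)|^2$.

Let $\Gamma_I$ be the Markov kernel that resamples the patch $I$ from $Q_I$. It preserves $q$. Start from an optimal coupling of $p$ and $p'$, and replace $(Y_I,X_I)$ by $(V',V'')$. Averaged over $I$, the new cost is at most $|\Delta|^2-\delta|\Delta|_m^2$. Hence
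$$\sum_I\lambda_IW^2(p\Gamma_I,p'\Gamma_I)\le(1-\delta t)\,W^2(p,p'). \tag{2}$$

We check that $q\in\mathcal P_2$. A measure satisfying $T_2$ is at finite distance from its normalized restriction to a ball, so it lies in $\mathcal P_2$. Taking $p'$ to be a point mass in (2) then shows that each $\Gamma_I$ preserves $\mathcal P_2$. So $\Gamma=\sum\lambda_I\Gamma_I$ is a strict contraction of $\mathcal P_2$, with a fixed point $q'$, and $\Gamma^k(x,\cdot)\to q'$ weakly for every $x$. Therefore $q=q\Gamma^k\to q'$, and $q=q'$.

It suffices to prove our inequalities for $p$ in
$$\mathcal P=\{p\in\mathcal P_2: D(p)<\infty\}.$$
For a general $p$ of finite entropy, condition on large balls and use the weak lower semicontinuity of $W$.

Let $p\in\mathcal P$ have conditional laws $P_I(\cdot|y)$, and let $Y\sim p$. Given $Y$, let $(V,V')$ be an optimal coupling of $P_I(\cdot|Y)$ and $Q_I(\cdot|Y)$. Define $z_I(p)\in\mathbb R_+^n$ by $z_{I,i}(p)^2=\mathbb E\,d_i^2(V_i,V_i')$ for $i\in I$, and by zero off $I$. By (T) and the chain rule for entropy,
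$$|z_I(p)|^2\le2\big(D(p)-D(p\Gamma_I)\big). \tag{3}$$

**Lemma 5.** *Let $p\in\mathcal P$ and $p'\in\mathcal P_2$.*

*(a) For each coupling $\pi$ of $p\Gamma_I$ and $p'$, there is a coupling $\pi'$ of $p$ and $p'$ with $\Delta(\pi')\le\Delta(\pi)+z_I(p)$. The same bound holds for passing from a coupling of $p$ and $p'$ to one of $p\Gamma_I$ and $p'$.*

*(b) For each coupling $\pi$ of $p$ and $q$, there is a coupling $\pi'$ of $p$ and $q$ with*
$$\Delta_i(\pi')=\Delta_i(\pi)\quad(i\notin I),\qquad \Delta_i(\pi')\le z_{I,i}(p)+\alpha_{I,i}(\pi)\quad(i\in I).$$

*Proof.* (a) The points $(V,Y_{I^c})$ and $(V',Y_{I^c})$ form a coupling of $p$ and $p\Gamma_I$ whose vector $\Delta$ is $z_I(p)$. Glue it to $\pi$ and apply Minkowski's inequality at each site.

(b) Given $(Y,X)\sim\pi$, glue $(V,V')$ and $(V',V'')$ along $V'$. Let $\pi'$ be the law of $\big((V,Y_{I^c}),(V'',X_{I^c})\big)$. Its marginals are $p$ and $q$, and Minkowski's inequality gives the bound. ∎

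## 3. Proof of Theorem 1

### The interlaced scheme

Let $I_1,I_2,\dots$ be independent patches with law $\lambda$. Independently of them, let $\varepsilon=(\varepsilon_k)_{k\ge1}$ be independent Bernoulli variables with mean $\theta$, where $\sqrt\theta=(\sqrt5-1)/2$. Call time $k$ a *move* if $\varepsilon_k=1$ and a *repair* otherwise. Fix $p\in\mathcal P$ and set
$$p_0=p,\qquad p_k=\begin{cases}p_{k-1}\Gamma_{I_k}&\text{at a move},\\ p_{k-1}&\text{at a repair}.\end{cases}$$
Fix $L\ge1$ and let $M$ be the time of the $L$-th repair. Put $z(k)=z_{I_k}(p_{k-1})$ for $k\le M$, and $z(k)=0$ for $k>M$.

Choose a coupling $\pi_M$ of $p_M$ and $q$ by a rule that depends only on $p_M$. Working backwards, obtain a coupling $\pi_{k-1}$ of $p_{k-1}$ and $q$ from $\pi_k$, using the patch $I_k$. At a move use Lemma 5(a), and at a repair use Lemma 5(b). There are only countably many histories up to time $M$, so no measurability question arises.

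Define vectors $a(k),b(k)$ backwards, starting from $a(M)=\Delta(\pi_M)$ and $b(M)=0$. Coordinates $i\notin I_k$ are the same at $k-1$ as at $k$. For $i\in I_k$, set
$$\begin{array}{lll}
\text{move:}& a_i(k-1)=a_i(k), & b_i(k-1)=b_i(k)+z_i(k);\\
\text{repair:}& a_i(k-1)=\alpha_{I_k,i}(\pi_k),\quad & b_i(k-1)=z_i(k).
\end{array}$$
By Lemma 5 and induction,
$$\Delta(\pi_k)\le a(k)+b(k). \tag{4}$$

The patch drawn at a repair affects none of the measures $p_j$. Also, $\pi_k,a(k),b(k)$ are built from these measures and from the steps after time $k$. This gives the key property:

> **(★)** Conditionally on $\varepsilon$, if $k\le M$ is a repair, then $I_k$ has law $\lambda$ and is independent of $(\pi_k,a(k),b(k))$.

Write $\mathbb E_\varepsilon$ for expectation given $\varepsilon$, and put
$$B_0=\mathbb E|b(0)|^2,\qquad B_1=\mathbb E\sum_{\text{repairs }k\le M}|b(k)|_m^2 .$$

**Lemma 6.** $B_0+B_1\le2c_0\big(D(p)-\mathbb E D(p_M)\big)$.

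*Proof.* The vector $z(k)$ is determined by the patches and $\varepsilon_1,\dots,\varepsilon_{k-1}$, so it is independent of $\varepsilon_k$. Summing (3) over the moves gives
$$\theta\sum_k\mathbb E|z(k)|^2=\mathbb E\sum_k\varepsilon_k|z(k)|^2\le2\big(D(p)-\mathbb ED(p_M)\big). \tag{5}$$

Fix a site $i$. Let $T_1<T_2<\cdots$ be the times $k$ with $i\in I_k$. Define
$$S_1=z_i(T_1),\qquad S_j=z_i(T_j)+\varepsilon_{T_{j-1}}S_{j-1}\quad(j\ge2).$$
Conditioning on all the patches shows that $\varepsilon_{T_j}$ is Bernoulli($\theta$) and independent of $S_j$. Hence $\|S_j\|_{L^2}\le\|z_i(T_j)\|_{L^2}+\sqrt\theta\,\|S_{j-1}\|_{L^2}$. The triangle inequality in $\ell^2$, applied to partial sums, gives
$$\sum_j\mathbb ES_j^2\le(1-\sqrt\theta)^{-2}\sum_k\mathbb Ez_i(k)^2 .$$

Suppose that $k=0$, or that $k\le M$ is a repair with $i\in I_k$. Then $b_i(k)=S_j$, where $T_j$ is the first repair after $k$ whose patch contains $i$. Different $k$ give different $j$. Therefore
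$$\mathbb E\Big[b_i(0)^2+\sum_{\text{repairs }k\le M}\mathbf 1_{i\in I_k}\,b_i(k)^2\Big]
\le\sum_j\mathbb E\big[(1-\varepsilon_{T_j})S_j^2\big]
\le\frac{1-\theta}{(1-\sqrt\theta)^2}\sum_k\mathbb Ez_i(k)^2 .$$
By (★), we may replace $\mathbf 1_{i\in I_k}$ by $m_i$ on the left. Sum over $i$ and use (5). The resulting constant is
$$\frac{1+\sqrt\theta}{\theta(1-\sqrt\theta)}=\Big(\frac{1+\sqrt5}2\Big)^5=c_0. \qquad∎$$

### Conclusion of the proof

Take $\pi_M$ optimal for $W$. At a repair $k\le M$, (★), (1) and (4) give
$$\begin{aligned}
\mathbb E_\varepsilon|a(k-1)|^2
&=\mathbb E_\varepsilon\Big[|a(k)|^2-|a(k)|_m^2+\sum_I\lambda_I|\alpha_I(\pi_k)|^2\Big]\\
&\le\mathbb E_\varepsilon\Big[|a(k)|^2-|a(k)|_m^2+\kappa^2\big(|a(k)|_m+|b(k)|_m\big)^2\Big]\\
&\le\mathbb E_\varepsilon\Big[|a(k)|^2+\frac{\kappa^2}{\delta}|b(k)|_m^2\Big].
\end{aligned}$$
The last step uses $(x+y)^2\le x^2/\kappa^2+y^2/\delta$. Moves do not change $a$, so
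$$\mathbb E|a(0)|^2\le\mathbb EW^2(p_M,q)+\kappa^2B_1/\delta .$$
In every realization, $W(p,q)\le|a(0)|+|b(0)|$. Take $L^2$ norms, and use Cauchy–Schwarz with $1+\kappa^2/\delta=1/\delta$:
$$W(p,q)\le\big(\mathbb EW^2(p_M,q)\big)^{1/2}+\sqrt{(B_0+B_1)/\delta}.$$
By (2), $\mathbb EW^2(p_M,q)\le W^2(p,q)\,\mathbb E(1-\delta t)^{M-L}$. This tends to 0 as $L\to\infty$, because the number of moves $M-L$ tends to infinity almost surely. Lemma 6 now gives $W^2(p,q)\le2c_0D(p)/\delta$. ∎

### Proof of Corollary 2

Replacing $d_i$ by $\sqrt{\rho_i}\,d_i$ conjugates $C=(c_{ij})$ by a diagonal matrix. So we may assume that all $\rho_i=1$.

Fix $\kappa\in(r,1)$. The positive vectors $f=\sum_{k\ge0}\kappa^{-k}C^k\mathbf 1$ and $g=\sum_{k\ge0}\kappa^{-k}(C^{\mathsf T})^k\mathbf 1$ satisfy $Cf\le\kappa f$ and $C^{\mathsf T}g\le\kappa g$. By Cauchy–Schwarz, for every $u\in\mathbb R_+^n$,
$$\sum_i\frac{g_i}{f_i}\Big(\sum_jc_{ij}u_j\Big)^2\le\kappa\sum_ig_i\sum_jc_{ij}\frac{u_j^2}{f_j}\le\kappa^2\sum_j\frac{g_j}{f_j}u_j^2 .$$
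So (C) holds for one-site patches with $\lambda_i$ proportional to $g_i/f_i$. Apply Theorem 1 and let $\kappa\downarrow r$. ∎

## 4. The upper bounds in Theorem 3

Assume (M). Put $w_i=t/m_i\le1$, and let $W_*$ be the Wasserstein distance for the metric $(\sum w_id_i^2)^{1/2}$. If $v=t$ then $W_*=W$, so the next proposition settles that case.

**Proposition 7.** *For every $\nu\in\mathcal P$, we have $W_*^2(\nu,q)\le2\Lambda D(\nu)$.*

*Proof.* For $\tau>1$, let
$$H(\tau)=\min_p\big\{2D(p)+W_*^2(p,\nu)/\tau\big\}.$$
Then $0\le H\le2D(\nu)$. The minimum is attained, because $D$ has weakly compact sublevel sets and $W_*$ is weakly lower semicontinuous. Let $p\in\mathcal P$ be a minimizer, and put
$$h=W_*(p,\nu),\qquad z_I=z_I(p),\qquad Z^2=t^{-1}\sum_I\lambda_I|z_I|^2 .$$

First let $\pi$ be a $W_*$-optimal coupling of $p$ and $q$, and put $\Delta=\Delta(\pi)$. The operation in Lemma 5(b) cannot lower its cost, so
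$$\sum_{i\in I}w_i\Delta_i^2\le|z_I+\alpha_I(\pi)|^2 .$$
Multiply by $\lambda_I/t$ and sum over $I$. The left side becomes $|\Delta|^2$. By Minkowski's inequality and (M), $|\Delta|\le Z+\kappa|\Delta|$. Thus
$$W_*(p,q)\le|\Delta|\le Z/(1-\kappa). \tag{6}$$

Next let $s=\Delta(\sigma)$, where $\sigma$ is a $W_*$-optimal coupling of $p$ and $\nu$. Compare $p$ with the competitor $p\Gamma_I$. By (3), minimality and Lemma 5(a),
$$\tau|z_I|^2\le W_*^2(p\Gamma_I,\nu)-h^2\le2\sum_{i\in I}w_is_iz_{I,i}+|z_I|^2 .$$
Multiply by $\lambda_I/t$ and sum. Since $t^{-1}\sum_im_iw_i^2s_i^2=h^2$, Cauchy–Schwarz gives
$$(\tau-1)Z\le2h. \tag{7}$$

Combining (6), (7) and the identity $2/(1-\kappa)=\beta+1$, we get
$$W_*(\nu,q)\le h+W_*(p,q)\le h\,\frac{\tau+\beta}{\tau-1}.$$
For $\tau'>\tau$, use $p$ as a competitor in $H(\tau')$:
$$H(\tau)-H(\tau')\ge\Big(\frac1\tau-\frac1{\tau'}\Big)h^2\ge\Big(\frac1\tau-\frac1{\tau'}\Big)\Big(\frac{\tau-1}{\tau+\beta}\Big)^2W_*^2(\nu,q).$$
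Sum this over finer and finer partitions in the variable $x=1/\tau$. In the limit,
$$2D(\nu)\ge W_*^2(\nu,q)\int_0^1\Big(\frac{1-x}{1+\beta x}\Big)^2dx=\frac{W_*^2(\nu,q)}{\Lambda}. \qquad∎$$

The integral also shows that $\Lambda\ge3$.

### Arbitrary covers

Run the scheme of §3, now with $\pi_M$ optimal for $W_*$. Put $\eta=c_0/\Lambda$. Since $t\le1$, we can choose $L$ with
$$1+\log\Lambda\le tL\le2+\log\Lambda .$$
Define
$$U_l=(1+\eta t)^l,\qquad u_i^{(0)}=1,\qquad u_i^{(l)}=(1-m_i)u_i^{(l-1)}+(1+\eta)tU_{l-1}.$$
Since $t\le m_i\le1$, induction gives $0\le u_i^{(l)}\le U_l$.

Let $k$ be the $l$-th repair. By (★), (M), (4) and the bound $t|b|^2\le|b|_m^2$,
$$\begin{aligned}
\mathbb E_\varepsilon\sum_iu_i^{(l-1)}a_i(k-1)^2
&\le\mathbb E_\varepsilon\Big[\sum_i(1-m_i)u_i^{(l-1)}a_i(k)^2+U_{l-1}\,t\,|a(k)+b(k)|^2\Big]\\
&\le\mathbb E_\varepsilon\Big[\sum_iu_i^{(l)}a_i(k)^2+(1+\eta^{-1})U_L|b(k)|_m^2\Big].
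\end{aligned}$$
Moves do not change $a$, so
$$\mathbb E|a(0)|^2\le\mathbb E\sum_iu_i^{(L)}\Delta_i(\pi_M)^2+(1+\eta^{-1})U_LB_1. \tag{8}$$

The function $xe^{-xL}$ decreases for $x\ge1/L$, and $m_i\ge t\ge1/L$. Hence $e^{-m_iL}\le w_ie^{-tL}\le w_i/\Lambda$. Solving the recursion gives
$$u_i^{(L)}\le e^{-m_iL}+(1+\eta)U_Lw_i\le(1+\eta)U_L(1+\Lambda^{-1})\,w_i .$$
Insert this in (8), and apply Proposition 7 to $p_M$ and then Lemma 6:
$$\begin{aligned}
W^2(p,q)&\le(1+\eta)\mathbb E|a(0)|^2+(1+\eta^{-1})B_0\\
&\le(1+\eta)^2U_L\Big[(1+\Lambda^{-1})\,2\Lambda\,\mathbb ED(p_M)+\frac{B_0+B_1}{\eta}\Big]\\
&\le2(1+\eta)^2U_L(\Lambda+1)D(p).
\end{aligned}$$
Therefore
$$K(\delta)\le(\Lambda+1)\exp\Big(\frac{c_0(4+\log\Lambda)}{\Lambda}\Big)=\Lambda+O(\log\Lambda)=\beta+O(\log(\beta+1)). \qquad∎$$

## 5. The lower bound in Theorem 3

Call a kernel $P$ *$\ell$-Lipschitz* if $W(P_x,P_y)\le\ell|x-y|$. In that case $W(\mu P,\mu'P)\le\ell\,W(\mu,\mu')$. We use four standard facts.

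* **(F1)** A product of $T_2(C)$ measures is in $T_2(C)$ [13].
* **(F2)** A density proportional to $e^{-Ax^2/2}$ times a log-concave function is in $T_2(1/A)$ (see [5]).
* **(F3)** If $\mu\in T_2(C)$ and $F$ is 1-Lipschitz, then $\log\int e^{hF}d\mu\le h\int F\,d\mu+Ch^2/2$ [16].
* **(F4)** If $\mu\in T_2(C)$, $P$ is $\ell$-Lipschitz and every $P_x\in T_2(C')$, then $\mu P\in T_2(\ell^2C+C')$.

To see (F4), lift $\nu=f\cdot\mu P$ to $f(y)\mu(dx)P_x(dy)$, and let $\nu_1$ be the first marginal of the lift. The chain rule splits $D(\nu\|\mu P)$ into $D_1=D(\nu_1\|\mu)$ and a conditional part $D_2$. Then
$$W(\nu,\mu P)\le W(\nu,\nu_1P)+W(\nu_1P,\mu P)\le\sqrt{2C'D_2}+\ell\sqrt{2CD_1},$$
and Cauchy–Schwarz finishes the argument.

### Truncated Gaussians

**Lemma 8.** *Fix $c\in(0,1)$ and $\ell_0>0$. For $a\ge1$ and $b\ge a+\ell_0$, let $\mu^A_{a,b}$ have density proportional to $e^{-Ax^2/2}$ on $[a,b]$.*

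*(i) $W(\mu^A_{a,b},\mu^A_{a',b'})\le|a-a'|+\gamma_A|b-b'|$, where $\gamma_A=(e^{A\ell_0}-1)^{-1/2}$.*

*(ii) If also $a\ge cb$, then $\mu^A_{a,b}\in T_2(C_A)$, where $C_A$ does not depend on $a,b$ and $AC_A\to(1-c)/(1+c)$ as $A\to\infty$.*

*Proof.* (i) Let $f$ be the density and let $x=x(a,b,w)$ be the quantile of order $w\in(0,1)$. Implicit differentiation gives
$$\partial_ax=(1-w)f(a)/f(x),\qquad\partial_bx=wf(b)/f(x).$$
A log-concave density has nondecreasing hazard rate, so $0\le\partial_ax\le1$.

Since $a\ge1$, we have $f(x)\ge f(b)e^{A(b-x)}$ on $[a,b]$. Integrating this gives $f(b)/A\le\gamma_A^2$. It also gives
$$\int_0^1(\partial_bx)^2dw\le f(b)^2\int_a^b\frac{dx}{f(x)}\le\frac{f(b)}A\le\gamma_A^2 .$$
On the line, $W$ is the $L^2$ distance between quantile functions. The admissible pairs $(a,b)$ form a convex set, so integrating along a segment proves (i).

(ii) Write $\mu=\mu^A_{a,b}$ and $\ell=b-a$. By approximation, it suffices to treat $\nu$ with a continuous positive density on $[a,b]$. Let $x\mapsto x+g(x)$ be the increasing map that sends $\mu$ to $\nu$. Then $g(a)=g(b)=0$, $|g|\le\ell$ and $W^2(\nu,\mu)=\int g^2d\mu$. As in [13], a change of variables and an integration by parts give
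$$D(\nu\|\mu)=\frac A2\int g^2d\mu+\int\big(g'-\log(1+g')\big)\,d\mu. \tag{9}$$

Let $0<\eta<1/3$. For $y>-1$ and $|\sigma|\le1-\eta$,
$$y-\log(1+y)\ge\sigma y+\sigma+\log(1-\sigma)\ge\sigma y-\sigma^2/(2\eta). \tag{10}$$
Put $\psi(s)=(1-\eta)\big(\sqrt{s^2+\eta^2\ell^2}-\eta\ell\big)$. For $|s|\le\ell$,
$$\psi(s)\ge(1-3\eta)s^2/\ell,\qquad|\psi'(s)|\le\min\{1-\eta,\ |s|/(\eta\ell)\}.$$
Integration by parts gives
$$\int\psi'(g)g'\,d\mu=\int Ax\,\psi(g)\,d\mu\ge Aa\int\psi(g)\,d\mu .$$
Apply (10) with $y=g'$ and $\sigma=\psi'(g)$, and insert the result in (9). Since $a/\ell\ge c/(1-c)$, we obtain
$$D(\nu\|\mu)\ge\frac A2\Big[1+\frac{2c(1-3\eta)}{1-c}-\frac1{A\eta^3\ell_0^2}\Big]W^2(\nu,\mu).$$
With $\eta=A^{-1/4}$, the bracket tends to $(1+c)/(1-c)$. For bounded $A$, take $C_A=1/A$ by (F2). ∎

### The example

Fix $c\in(0,\kappa)$ and $s_0\in(1,1/c)$, and put $\ell_0=\min\{s_0-1,\ 1/c-s_0\}$. Let $(U,S)$ have density proportional to $e^{-Au^2/2-Bs^2/2}$ on the convex set
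$$\{(u,s):\ u\ge1,\ \ s\ge s_0,\ \ cs\le u\le s\}.$$
Its conditional laws are
$$\mathcal L(S\mid U=u)=\mu^B_{\max(u,s_0),\,u/c},\qquad\mathcal L(U\mid S=s)=\mu^A_{\max(1,cs),\,s}.$$
All these intervals have length at least $\ell_0$. By Lemma 8 and (F2):

* the first kernel is $\ell_1$-Lipschitz, with $\ell_1=1+\gamma_B/c$, and takes values in $T_2(1/B)$;
* the second kernel is $\ell_2$-Lipschitz, with $\ell_2=c+\gamma_A$, and takes values in $T_2(C_A)$.

To obtain smooth densities, put $X=S+G/A$, where $G$ is an independent standard Gaussian. The kernel $P_u=\mathcal L(X\mid U=u)$ is $\ell_1$-Lipschitz and takes values in $T_2(C'')$, where $C''=1/B+A^{-2}$.

By Prékopa's theorem, $S$ has a log-concave density. So $\nu_x=\mathcal L(S\mid X=x)$ is in $T_2(A^{-2})$, by (F2). Moreover,
$$W^2(\nu_x,\nu_y)\le A^{-2}\big(D(\nu_x\|\nu_y)+D(\nu_y\|\nu_x)\big)=(x-y)\int s\,d(\nu_x-\nu_y)\le|x-y|\,W(\nu_x,\nu_y),$$
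so the kernel $\nu_x$ is 1-Lipschitz. Hence $\Pi_x=\mathcal L(U\mid X=x)$ is $\ell_2$-Lipschitz. By (F4) it takes values in $T_2(C_A')$, where $C'_A=C_A+\ell_2^2A^{-2}$.

Now let $X_1,\dots,X_n$ be conditionally independent given $U$, each with law $P_U$. Let $q$ be their joint law. It is a Gaussian convolution, so it has a smooth positive density. Take the patches $I_j=[n]\setminus\{j\}$ with weights $1/n$. Then $v=t=(n-1)/n$, and
$$Q_{I_j}(\cdot|x)=\int P_u^{\otimes(n-1)}\,\Pi_{x_j}(du).$$
This kernel is $\sqrt{n-1}\,\ell_1\ell_2$-Lipschitz in $x_j$. So (M) holds as soon as $\ell_1\ell_2\le\kappa$, which is true for all large $A$ and $B$. By (F1) and (F4), (T) holds with
$$1/\rho=(n-1)\ell_1^2C_A'+C''.$$

Suppose that $q\in T_2(C)$, and apply (F3) to $F=n^{-1/2}\sum_jX_j$. Since $S\ge U$, we have $\mathbb E[F\mid U]\ge\sqrt n\,U$. So for $h>0$, Jensen's inequality gives
$$\log\mathbb Ee^{h\sqrt n\,U}\le h\,\mathbb EF+Ch^2/2 .$$
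The density of $U$ is $\exp(-(A+B+o(1))u^2/2)$ as $u\to\infty$. Integrate over a unit interval at $u=h\sqrt n/(A+B)$ and let $h\to\infty$. This gives $C\ge n/(A+B)$. Hence
$$K(\delta)\ge\frac{n}{(A+B)\big((n-1)\ell_1^2C'_A+C''\big)}.$$
Let $n\to\infty$, then $A\to\infty$, then $B\to\infty$. The right side tends to $(1+c)/(1-c)$. Letting $c\uparrow\kappa$ gives $K(\delta)\ge\beta$, which completes the proof of Theorem 3. ∎

## 6. Proof of Theorem 4

Again take $\rho=1$. By the Otto–Villani theorem [14, 15], LSI(1) implies $T_2(1)$, so (T) holds. For $s\ge0$, put
$$G(s)=\sup_{p\in\mathcal P_2}\{sW(p,q)-D(p)\}.$$
This is finite by Theorem 1, and $G(0)=0$.

Fix $s,\epsilon>0$. The functional $J=D-sW(\cdot,q)$ is lower semicontinuous and bounded below on the complete space $(\mathcal P_2,W)$. Ekeland's principle [17] gives $p\in\mathcal P$ such that
$$J(p)\le-G(s)+\epsilon,\qquad J(p')\ge J(p)-\epsilon W(p,p')\quad\text{for all }p'\in\mathcal P_2. \tag{11}$$
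Put $w=W(p,q)$. We claim that
$$(1-\kappa)w\le s+\epsilon/\sqrt t. \tag{12}$$
We may assume $w>0$. Since $p$ has a density, Brenier's theorem gives a unique optimal coupling $\pi$ of $p$ and $q$, and it is induced by a map $T$.

**First variation.** For $\xi\in C_c^\infty(\mathbb R^n;\mathbb R^n)$ and small $|h|$, let $p_h$ be the image of $p$ under the diffeomorphism $\mathrm{id}+h\xi$. Then $W(p,p_h)\le|h|\,\|\xi\|_{L^2(p)}$, and
$$\frac d{dh}\Big|_{0}D(p_h)=\int(\nabla\Phi\cdot\xi-\operatorname{div}\xi)\,dp,\qquad
\frac d{dh}\Big|_{0}W^2(p_h,q)=2\int(\mathrm{id}-T)\cdot\xi\,dp .$$
The first formula follows from a change of variables.

For the second, pushing $\pi$ forward gives the required upper bound on $W^2(p_h,q)$. For the lower bound, write an optimal coupling of $p_h$ and $q$ as $(Y_h+h\xi(Y_h),X_h)$ with $Y_h\sim p$. Then
$$W^2(p_h,q)\ge w^2+2h\,\mathbb E\big[(Y_h-X_h)\cdot\xi(Y_h)\big].$$
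The laws of $(Y_h,X_h)$ are couplings of $p$ and $q$ whose costs tend to $w^2$. By tightness and uniqueness, they converge weakly to $\pi$. Their marginals are fixed, so the last expectation converges to $\int(\mathrm{id}-T)\cdot\xi\,dp$.

Apply (11) to $p_h$, with both signs of $h$. By the Riesz representation theorem, there is $g\in L^2(p;\mathbb R^n)$ such that
$$\int(\nabla\Phi\cdot\xi-\operatorname{div}\xi)\,dp=\int g\cdot\xi\,dp\quad\text{for all }\xi,\qquad
\Big\|g-\frac sw(\mathrm{id}-T)\Big\|_{L^2(p)}\le\epsilon. \tag{13}$$
The first identity says that $f=dp/dq$ lies in $W^{1,1}_{\rm loc}$ and that $\nabla f=fg$.

**The conditional inequalities.** On almost every section in the directions $I$, the function $\sqrt f$ lies in the Sobolev space $H^1(Q_I(\cdot|x))$. The LSI extends to this space by cutoff and mollification. Together with (T), it gives
$$|z_I(p)|^2\le\sum_{i\in I}\int g_i^2\,dp .$$
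Put $\Delta=\Delta(\pi)$ and $Z^2=\sum_I\lambda_I|z_I(p)|^2$. By (13) and $m_i\le1$,
$$Z\le(s/w)|\Delta|_m+\epsilon .$$
Since $\pi$ is optimal, Lemma 5(b) gives $\sum_{i\in I}\Delta_i^2\le|z_I(p)+\alpha_I(\pi)|^2$. Averaging over $I$ and using (1), we get $|\Delta|_m\le Z+\kappa|\Delta|_m$. Hence
$$(1-\kappa-s/w)\,|\Delta|_m\le\epsilon .$$
Since $|\Delta|_m\ge\sqrt t\,w$, this proves (12).

**Conclusion.** For $0\le s'<s$, (11) gives
$$G(s)-\epsilon\le sw-D(p)\le G(s')+(s-s')w .$$
Use (12) and let $\epsilon\to0$. This yields $G(s)-G(s')\le(s-s')s/(1-\kappa)$. Summing over finer and finer partitions of $[0,s]$ gives $G(s)\le s^2/(2(1-\kappa))$. For an arbitrary $p\in\mathcal P$, choose $s=(1-\kappa)W(p,q)$ to obtain
$$(1-\kappa)W^2(p,q)\le2D(p).$$

For optimality, take $q\propto\exp\big(-\rho(x_1^2+x_2^2-2\kappa x_1x_2)/2\big)$, with one-site patches of equal weight. Its conditional laws are $N(\kappa x_j,1/\rho)$, so the hypotheses hold. The variance of $(x_1+x_2)/\sqrt2$ is $1/(\rho(1-\kappa))$, so by (F3) no smaller constant is possible.

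The last assertion of Theorem 4 follows by using this bound in place of Theorem 1 in the proof of Corollary 2. ∎
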